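# A short proof that strongly jump-traceable c.e. sets are computable from Demuth random sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenberg and Turetsky, complementing a theorem of Kučera and Nies, proved that a c.e. set is strongly jump-traceable if and only if it is computable from a Demuth random set. We give a short proof from the definitions, with no priority argument. The random set it produces is $\Delta^0_2$, which answers a question of Greenberg and Turetsky.

## 1. Introduction

Strong jump-traceability was introduced by Figueira, Nies and Stephan [3]; see [8] for a survey. Kučera and Nies [10] showed that every c.e. set computable from a Demuth random set is strongly jump-traceable. Greenberg and Turetsky [7] proved the converse.

Their proof interleaves the box-promotion method of [1] with a construction on an infinitely branching tree of strategies. Clopen sets are passed between nodes and recycled through "bins", and each transfer has to be tested and accounted for. The resulting random set is $\Delta^0_3$, and they leave open whether it can be made $\Delta^0_2$. Later work, such as [4], quotes the theorem from [7] and [10]. I know of no other proof, and of no earlier answer to the question.

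**Theorem.** *The following are equivalent for a c.e. set $A$.*

* *(a) $A$ is strongly jump-traceable.*
* *(b) $A\le_{\rm wtt}X$ for some $\Delta^0_2$ Demuth random set $X$.*
* *(c) $A\le_{\rm T}X$ for some Demuth random set $X$.*

**What is new.** The contribution is the implication (a)⇒(b) and its proof. Traceability enters through one lemma that does not mention randomness. The set $X$ is then defined by a greedy rule, and a single counting argument shows that it computes $A$. There is no tree of strategies, no recycling of measure and no use of the recursion theorem.

The main difficulty in [7] is that a test component can move many times, each time pushing the approximation to $X$ somewhere new. This may spread a wrong guess about $A$ over a large set of oracles. We instead *ignore* a component that has moved until a long initial segment of the current approximation to $A$ has been certified by a trace. An ignored component always looks the same, namely empty. So any number of uncertified moves only doubles the number of places where $X$ can be.

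**What is borrowed.** Everything needed for the theorem is proved below, but several ingredients are adapted from earlier work.

* Lemma 1 extracts the two-step testing procedure of Diamondstone, Greenberg and Turetsky [2], using a binary cube as in Greenberg, Nies and Turetsky [6]. We do not need their adaptive promotion of lengths between levels.
* Lemma 2 is a variant of the reduction to clopen tests in [7], credited there to Hölzl, Kräling, Stephan and Wu.
* Lemma 3 is the standard method of avoiding small sets by keeping their conditional measure low.
* Capturing the errors of a reduction in a test goes back to Kučera [9] and to Hirschfeldt and Miller; see [5] and [11, §5.3].
* The implication (c)⇒(a) is due to Kučera and Nies. Section 5 gives a version of their argument for completeness.

The implication (b)⇒(c) is trivial.

## 2. Definitions

Strings are binary, and $\preceq$ and $\prec$ denote the prefix relation. We write $[S]$ for the open set generated by a set of strings $S$, and $\lambda$ for the fair-coin measure. A set of strings has *width at most $w$* if it contains no $w+1$ pairwise incomparable strings. Finite sets and clopen sets are identified with their canonical codes. We write $\langle e,j\rangle$ for Cantor's pairing function, and $(W_i)$ for the standard list of c.e. sets of strings. The suffix $[s]$ means "at stage $s$".

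A sequence $(x_n)$ of finite objects is *$\omega$-c.a.* if it has a computable approximation $x_n[s]$ in which the number of changes of $x_n[s]$ is bounded by a computable function of $n$.

A *Demuth test* is a sequence $U_k=[W_{f(k)}]$, where $f$ is $\omega$-c.a. and $\lambda(U_k)\le2^{-k}$. A set *fails* the test if it lies in infinitely many $U_k$. It is *Demuth random* if it fails no Demuth test.

An *order function* is a computable, nondecreasing, unbounded function $h\colon\omega\to\omega\setminus\{0\}$. A set $A$ is *strongly jump-traceable* if, for every order function $h$ and every $A$-partial computable $\psi$, there are uniformly c.e. sets $T_x$ with $|T_x|\le h(x)$ and $\psi(x)\in T_x$ whenever $\psi(x)$ is defined.

We use this property in the following form.

> $(*)$ Let $(Q_n)$ be a computable sequence of nonempty finite sets, and let $\psi(n,z)$, for $z\in Q_n$, be $A$-partial computable. Then there are uniformly c.e. sets $T(n,z)$ of size at most $n+1$ such that $\psi(n,z)\in T(n,z)$ whenever $\psi(n,z)$ is defined.

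To obtain $(*)$, list the pairs $(n,z)$ in order of $n$, and let $h$ take the value $n+1$ at the position of $(n,z)$.

When $A$ is c.e., we fix a computable enumeration $(A_s)$. A string $\alpha$ is *refuted* if $\alpha(x)=0$ for some $x\in A$. The refuted strings form a c.e. set, and

$$\text{if }\alpha\prec A_s\text{ for some }s,\text{ then either }\alpha\prec A\text{ or }\alpha\text{ is refuted.}\tag{1}$$

Throughout, $\varepsilon_n=2^{-4n-2}$.

## 3. Three lemmas

**Lemma 1.** *Let $A$ be strongly jump-traceable and let $f$ be $\omega$-c.a. There are uniformly c.e. sets of strings $V_n$, of width at most $n+1$, such that $A{\restriction}f(n)\in V_n$ for all $n$.*

*Proof.* Fix an approximation to $f$ with a computable bound $g$ on its changes. For $j\le g(n)$, let $\psi(n,j)=A{\restriction}k$, where $k$ is the value of the approximation to $f(n)$ after exactly $j$ changes, if that many occur. Apply $(*)$ to $\psi$. The set $\bigcup_{j\le g(n)}T(n,j)$ contains $A{\restriction}f(n)$ and has at most $b_n=(n+1)(g(n)+1)$ elements. Enumerate it without repetition as $\alpha_{n,0},\alpha_{n,1},\dots$.

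For $F\subseteq\{0,\dots,b_n-1\}$, let $\theta(n,F)$ be the least $i\in F$ such that $\alpha_{n,i}$ is defined and $\alpha_{n,i}\prec A$, if there is one. Since the strings appear in order, $\theta$ is $A$-partial computable. Apply $(*)$ to $\theta$, obtaining sets $T'(n,F)$. Enumerate $\alpha_{n,i}$ into $V_n$ when

> for every $F\ni i$ there is $j\in F\cap T'(n,F)$ such that $\alpha_{n,j}$ is defined and comparable with $\alpha_{n,i}$.

This is a c.e. condition. If $\alpha_{n,i}\prec A$, it holds with $j=\theta(n,F)$. Hence $A{\restriction}f(n)\in V_n$.

Suppose that the strings $\alpha_{n,i}$, for $i\in F$, are pairwise incomparable members of $V_n$. For this $F$ and any $i\in F$, the only possible witness is $j=i$. So $F\subseteq T'(n,F)$, and $|F|\le n+1$. ∎

**Lemma 2.** *For every Demuth test there is an $\omega$-c.a. sequence of clopen sets $B_n$, with $\lambda(B_n)\le\varepsilon_n$, such that for every $e$, each set failing the test lies in $\bigcup_jB_{\langle e,j\rangle}$.*

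*Proof.* Let the test be $U_k=[W_{f(k)}]$, where $f$ has an approximation $f_s$ with computable change bound $g$. We work uniformly in $e$. Put $p_j=4\langle e,j\rangle+2$ and $U=\bigcup_{k>p_0}U_k$. Then $U$ contains every set failing the test, and $\lambda(U)\le2^{-p_0}$.

We define clopen sets $K_j\subseteq U$. Let $K_0=\emptyset$. For $j\ge1$, write $q=p_j+1$ and
$$G_{j,t}=\bigcup_{p_0<k\le q}[W_{f(k),t}].$$
Let $K_j=G_{j,t}$ for the least $t\ge j$ that maximises $\lfloor2^q\lambda(G_{j,t})\rfloor$. Then $K_j$ omits at most $2^{-q}$ of the measure of $\bigcup_{p_0<k\le q}U_k$, while $\lambda(\bigcup_{k>q}U_k)\le 2^{-q}$. Hence $\lambda(U\setminus K_j)\le2^{-p_j}$ for all $j$. Since $t\ge j$ and $p_j\to\infty$, we also have $\bigcup_jK_j=U$.

To approximate $K_j$ at stage $s$, use $f_s$ in place of $f$ and consider only $t\in[j,j+s]$. While $f_s(0),\dots,f_s(q)$ stay fixed, this guess changes only when the maximum increases, hence at most $2^q$ times. So it changes at most $(2^q+1)(1+\sum_{k\le q}g(k))$ times in all.

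Put $B_{\langle e,j\rangle}=K_{j+1}\setminus K_j$. This sequence is $\omega$-c.a., it satisfies $\lambda(B_{\langle e,j\rangle})\le2^{-p_j}=\varepsilon_{\langle e,j\rangle}$, and $\bigcup_jB_{\langle e,j\rangle}=U$. ∎

**Lemma 3.** *To each sequence $D=(D_n)$ of clopen sets with $\lambda(D_n)\le\varepsilon_n$ one can assign a set $X(D)\notin\bigcup_nD_n$, in such a way that $X(D){\restriction}3m$ is a computable function of $(D_0,\dots,D_{m-1})$.*

*Proof.* Let $\sigma_0$ be the empty string. Among the eight extensions of $\sigma_n$ by three bits, let $\sigma_{n+1}$ be the leftmost one in which $D_0\cup\dots\cup D_n$ has least measure. Put $X(D)=\bigcup_n\sigma_n$.

Let $d_n=8^n\lambda([\sigma_n]\cap\bigcup_{i<n}D_i)$. Then $d_0=0$. Since a minimum is at most an average,
$$d_{n+1}\le d_n+8^n\varepsilon_n=d_n+2^{-n-2}.$$
So $d_n\le1/2$ for all $n$. If $X(D)$ were in the open set $D_i$, we would have $d_n=1$ for all large $n$. ∎

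## 4. Proof of (a)⇒(b)

Let $A$ be c.e. and strongly jump-traceable.

### Listing the candidates

We need effective lists containing all the objects supplied by Lemmas 1 and 2.

First, there is a computable array of clopen sets $C^c_n[s]$, of measure at most $\varepsilon_n$, with two properties:

* For all $c$ and $n$, the set $C^c_n[s]$ changes only finitely often.
* Every $\omega$-c.a. sequence of clopen sets $B_n$ with $\lambda(B_n)\le\varepsilon_n$ is approximated by some $C^c$ with a computably bounded number of changes.

To construct it, let $c$ code a pair $(\varphi,g)$ of partial computable functions. Keep $C^c_n[s]$ empty until $g(n)$ converges. Then copy the clopen sets $\varphi(n,0),\varphi(n,1),\dots$ in order as they converge, skipping those of measure greater than $\varepsilon_n$. Allow no more than $g(n)+1$ changes.

We record the time of the latest change by
$$u^c_n[s]=\max\big(\{n\}\cup\{t: 0<t\le s\text{ and }C^c_n[t]\ne C^c_n[t-1]\}\big).$$
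This is nondecreasing in $s$ and has a finite limit $u^c_n\ge n$.

Second, there is an effective list $V^0,V^1,\dots$ of all uniformly c.e. sequences $(V_n)$ in which $V_n$ has width at most $n+1$. To construct it, run the $d$th enumeration, skipping any string that would violate the width bound.

We give each pair $(c,d)$ its own column of $\omega$. For $n=\langle\langle c,d\rangle,j\rangle$, write
$$C_n[s]=C^c_n[s],\qquad u_n[s]=u^c_n[s],\qquad u_n=u^c_n,\qquad V_n=V^d_n.$$

### Definition of $X$

Call $n$ *active at stage $s$* if $A_s{\restriction}u_n[s]\in V_n[s]$. This is decidable. Put
$$D_n[s]=\begin{cases}C_n[s]&\text{if $n$ is active at stage $s$,}\\ \emptyset&\text{otherwise.}\end{cases}$$

Call $n$ *good* if $A{\restriction}u_n\in V_n$. A good $n$ is active at almost all stages, and any other $n$ is inactive at almost all stages. So $D_n=\lim_sD_n[s]$ exists. Using Lemma 3, define
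$$X_s=X\big((D_n[s])_{n}\big),\qquad X=X\big((D_n)_{n}\big).$$
The string $X_s{\restriction}3m$ is computable from $s$ and $m$, and equals $X{\restriction}3m$ for all large $s$. Thus $X$ is $\Delta^0_2$.

### Verification

**Claim 1.** *$X$ is Demuth random, and there is an $e$ such that $\langle e,j\rangle$ is good for every $j$.*

*Proof.* Take any Demuth test, and let $(B_n)$ be given by Lemma 2. Choose $c$ such that $C^c$ approximates $(B_n)$ with a computably bounded number of changes. Then $n\mapsto u^c_n$ is $\omega$-c.a. By Lemma 1 there is $d$ such that $A{\restriction}u^c_n\in V^d_n$ for all $n$.

Let $e=\langle c,d\rangle$. Every $n=\langle e,j\rangle$ is good, and so has $D_n=B_n$. By Lemma 3, $X\notin\bigcup_jB_{\langle e,j\rangle}$. By Lemma 2, $X$ does not fail the test. ∎

We next define a test that captures the errors of the intended reduction. For a string $\alpha$, let
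$$P_\alpha=\{s\ge|\alpha|:\alpha\prec A_s\}.$$
Say that $n$ *vouches for* $\alpha$ if there is a stage $s\in P_\alpha$ at which $n$ is active and $u_n[s]\ge|\alpha|$. In that case $\alpha\preceq A_s{\restriction}u_n[s]\in V_n$, so

$$\alpha\text{ has an extension in }V_n,\quad\text{and}\quad|\alpha|\le u_n.\tag{2}$$

The *rank* of $\alpha$ is the least $n$ that vouches for it, if there is one. Let
$$S_m=\{X_s{\restriction}3m:\ s\in P_\alpha\text{ for some refuted }\alpha\text{ of rank }m\}.$$

**Claim 2.** *The sets $S_m$ are uniformly c.e., and $\lambda([S_m])\le2^{-m}$.*

*Proof.* Once we see that $\alpha$ is refuted, it is never again a prefix of $A_s$, so we can compute the finite set $P_\alpha$. We can then decide, for $n=0,1,\dots$ in turn, whether $n$ vouches for $\alpha$. This finds the rank of $\alpha$ if it exists. Hence the $S_m$ are uniformly c.e.

Let $M$ be the set of $\preceq$-minimal elements among the refuted strings of rank $m$. Since $\alpha\preceq\beta$ implies $P_\beta\subseteq P_\alpha$, the strings in $M$ already produce all of $S_m$. They are pairwise incomparable, and by (2) each has an extension in $V_m$. These extensions are pairwise incomparable too, so $|M|\le m+1$.

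Fix $\alpha\in M$. Let $s\in P_\alpha$ and $i<m$. Since $i$ does not vouch for $\alpha$, either $i$ is inactive at stage $s$, or $u_i[s]<|\alpha|$. In the second case $C_i$ has not changed between stages $|\alpha|$ and $s$. Therefore
$$D_i[s]\in\big\{\emptyset,\ C_i[\,|\alpha|\,]\big\}.$$
So, as $s$ ranges over $P_\alpha$, the tuple $(D_0[s],\dots,D_{m-1}[s])$ takes at most $2^m$ values. By Lemma 3, so does $X_s{\restriction}3m$. It follows that
$$\lambda([S_m])\le(m+1)\,2^m\,2^{-3m}\le2^{-m}.\qquad∎$$

**Claim 3.** *$A\le_{\rm wtt}X$.*

*Proof.* By Claim 2, $([S_m])$ is a Demuth test. By Claim 1 there is $m_0$ such that $X\notin[S_m]$ for all $m\ge m_0$. Fix $e$ as in Claim 1. It suffices to compute $A{\restriction}k$ for those $k$ that exceed $u_m$ for all $m<m_0$.

Given such a $k$, let $n=\langle e,k\rangle$. Search for a stage $s\ge k$ at which $n$ is active and $X_s{\restriction}3n=X{\restriction}3n$. Output $\alpha=A_s{\restriction}k$. The search halts because $n$ is good, and it reads only $3n$ bits of $X$.

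We have $s\in P_\alpha$ and $u_n[s]\ge n\ge k$. So $n$ vouches for $\alpha$, and $\alpha$ has some rank $m\le n$. By (2), $k\le u_m$, and therefore $m\ge m_0$. If $\alpha$ were refuted, then $X{\restriction}3m=X_s{\restriction}3m$ would belong to $S_m$, contrary to the choice of $m_0$. By (1), $\alpha=A{\restriction}k$. ∎

This proves (a)⇒(b).

## 5. Proof of (c)⇒(a)

Let $A=\Phi^X$ be c.e., with $X$ Demuth random. Put
$$O_\alpha=\{Z:\Phi^Z(x){\downarrow}=\alpha(x)\text{ for all }x<|\alpha|\}.$$
These sets are uniformly effectively open. They shrink as $\alpha$ is extended, and incomparable strings give disjoint sets.

Let $E$ be the union of the $O_\alpha$ with $\alpha$ refuted. Then $E$ is effectively open and $X\notin E$. Write $E$ as the union of a computable increasing sequence of clopen sets $E[t]$. Let $E_m=E[t]$ for the least $t$ that maximises $\lfloor2^m\lambda(E[t])\rfloor$. Then $\lambda(E\setminus E_m)\le2^{-m}$, and $(E_m)$ is $\omega$-c.a., with at most $2^m$ changes.

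Fix a functional $\Psi$ and an order function $h$. We trace $\Psi^A$. The sets $I_m=\{x:2^m\le h(x)<2^{m+1}\}$ form a computable sequence of finite sets partitioning $\omega$. For $x\in I_m$, let
$$T_x=\{\Psi^\alpha(x):\ \Psi^\alpha(x){\downarrow}\text{ and }\lambda(O_\alpha)>2^{-m}\}.$$
These sets are uniformly c.e. Distinct elements of $T_x$ come from incomparable strings, and hence from disjoint sets $O_\alpha$. So $|T_x|\le2^m\le h(x)$. In particular, the finite object $(T_x)_{x\in I_m}$ is an $\omega$-c.a. function of $m$.

Let $R_m$ be the set of strings $\alpha$ such that $\alpha\prec A_s$ for some $s$, and $\Psi^\alpha(x){\downarrow}\notin T_x$ for some $x\in I_m$. Put
$$U_m=\Big(\bigcup_{\alpha\in R_m}O_\alpha\Big)\setminus E_m.$$
An index for $U_m$ as an effectively open set can be computed from $m$, $E_m$ and $(T_x)_{x\in I_m}$. So $(U_m)$ has an $\omega$-c.a. index function.

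By the definition of $T_x$, every $\alpha\in R_m$ has $\lambda(O_\alpha)\le2^{-m}$. The strings in $R_m$ that are prefixes of $A$ give nested sets $O_\alpha$, so together they contribute at most $2^{-m}$ to $\lambda(U_m)$. The others are refuted, by (1), and contribute a subset of $E\setminus E_m$. Thus $\lambda(U_m)\le2^{-m+1}$, and $(U_{m+1})_m$ is a Demuth test.

If $x\in I_m$ and $\Psi^A(x){\downarrow}\notin T_x$, then some $\alpha\prec A$ lies in $R_m$, and $X\in O_\alpha\setminus E\subseteq U_m$. Since $X$ is Demuth random, this happens for only finitely many $x$. Replacing $T_x$ by $\{\Psi^A(x)\}$ for those $x$ gives the required trace. This completes the proof of the theorem. ∎

## 6. A consequence for arbitrary sets

Diamondstone, Greenberg and Turetsky [2] proved that every strongly jump-traceable set is computable from a c.e. strongly jump-traceable set. Combining their result with (a)⇒(b) gives the following.

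**Corollary.** *Every strongly jump-traceable set is computable from a $\Delta^0_2$ Demuth random set.*
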